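\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem*{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\II}{\mathrm{II}}

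\begin{document}

\title{Central extensions of stable equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kida proved that a central extension of a group with a stable action again has a stable action. He asked whether the same is true for central extensions of stable p.m.p.\ equivalence relations. We answer this question in the negative, for every non-trivial finite kernel. For the product of the hyperfinite relation with an orbit relation of a torsion-free cocompact lattice in $\SL_n(\Q_p)$, with $p$ large, we show that counterexamples exist if and only if $n=3$. We also give an application to McDuff's property for twisted $\II_1$ factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cR_0$ be the ergodic hyperfinite equivalence relation of type $\II_1$. Following Jones and Schmidt \cite{JS87}, a discrete p.m.p.\ groupoid $\cG$ is called \emph{stable} when $\cG \cong \cG \times \cR_0$. A countable group is called stable when it has a free ergodic p.m.p.\ action with a stable orbit relation. Kida determined which central extensions of groups are stable \cite{Ki15, Ki17}. The last step of his characterization is that a central extension of a stable group is always stable \cite[Theorem 1.1]{Ki17}. This is non-trivial even for a finite kernel, a case which enters the proof that stability of groups is invariant under virtual isomorphism \cite{KTD20}.

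Kida's proof starts from a stable action of the quotient group, and enlarges the probability space until central sequences can be lifted. This makes sense for any equivalence relation $\cR$ and any measurable $2$-cocycle $\sigma$ on it. We denote by $\cR_\sigma$ the associated central extension. The following question is raised in \cite[Remark 1.3]{Ki17}.

\begin{question}
Let $\cR$ be a stable p.m.p.\ equivalence relation, $C$ a countable abelian group and $\sigma \in Z^2(\cR,C)$. Is there a p.m.p.\ action of $\cR$, with orbit relation $\tR$, such that $\tR_\sigma$ is stable?
\end{question}

We call such a relation $\tR$ an \emph{extension} of $\cR$. By \cite{Ki17}, the answer is yes if $\cR$ comes from a free action of a group and $\sigma$ comes from a central extension of that group. Our main result is that the second hypothesis cannot be dropped.

\begin{letterthm} \label{main}
Let $C$ be a non-trivial finite abelian group. There exist a stable ergodic p.m.p.\ equivalence relation $\cR$, generated by a free action of a finitely presented group, and a cocycle $\sigma \in Z^2(\cR,C)$, such that $\tR_\sigma$ is not stable for any extension $\tR$ of $\cR$.
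\end{letterthm}

The obstruction comes from approximate $1$-cocycles. Say that a p.m.p.\ equivalence relation $\cS$ is \emph{$C$-testable} if, whenever measurable maps $\beta_k : \cS \to C$ satisfy $\partial \beta_k \to 0$ in measure, there are $1$-cocycles $\gamma_k : \cS \to C$ with $\beta_k-\gamma_k \to 0$ in measure. Treeable relations are $C$-testable: orient a treeing and let $\gamma_k$ agree with $\beta_k$ on its edges. For testable relations the answer is positive, and one extension works for all cocycles.

\begin{letterthm} \label{criterion}
Let $C$ be a countable abelian group and $\cS$ an ergodic $C$-testable p.m.p.\ equivalence relation. Then $\cS$ has an ergodic extension $\tS$ such that $(\tS \times \cR_0)_\sigma$ is stable for every $\sigma \in Z^2(\cS \times \cR_0,C)$.
\end{letterthm}

For $p$-adic lattices, we can tell exactly which of the two behaviors occurs.

\begin{letterthm} \label{lattices}
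For every $n \geq 2$, the following holds for all sufficiently large primes $p$. If $\Gamma < \SL_n(\Q_p)$ is a torsion-free cocompact lattice, then these conditions are equivalent:
\begin{itemize}
\item [$(\rm i)$] For every free ergodic p.m.p.\ action of $\Gamma$, with orbit relation $\cS$, every countable abelian group $C$ and every $\sigma \in Z^2(\cS \times \cR_0,C)$, there is an extension $\tR$ of $\cS \times \cR_0$ such that $\tR_\sigma$ is stable.
\item [$(\rm ii)$] $n \neq 3$.
\end{itemize}
\end{letterthm}

The failure of stability is also visible in the twisted von Neumann algebras of \cite{FM77}.

\begin{lettercor} \label{mcduff}
There exist a stable ergodic p.m.p.\ equivalence relation $\cR$ and $\sigma \in Z^2(\cR,\{\pm 1\})$ such that the $\II_1$ factor $\rL(\tR,\sigma)$ is not McDuff for any ergodic extension $\tR$ of $\cR$.
\end{lettercor}

Our counterexample uses the finiteness of $C$. We do not know whether there is one with $C=\Z$.

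Let us describe the proofs. If we lift a central sequence of $\cR_0$ to $(\cS \times \cR_0)_\sigma$, its commutators with lifts of $\cS$ define maps $\beta_k : \cS \to C$. In the situation of \cite{Ki17}, these maps are cocycles on large subrelations, so they become approximate coboundaries in an extension. In general one only knows that $\partial\beta_k \to 0$. For Theorem \ref{main}, we mark the triangles of the building of $\SL_3(\Q_p)$ independently with a tiny probability. We show that every invariant random primitive of this $2$-cochain has a support of density at least $10^{-6}$, whatever extra randomness it uses. We then build $\sigma$ so that the maps $\beta_k$ are such primitives.

The estimates on buildings are measured versions of results on finite high-dimensional expanders, and follow the strategy of their proofs. Proposition \ref{dense} rests on the isoperimetric argument of Kaufman, Kazhdan and Lubotzky \cite{KKL16}. Proposition \ref{cosystolic} corresponds to the cosystolic expansion theorem of \cite{KKL16, EK24}, which was extended to arbitrary coefficients in \cite{KM21, DD23}. Cosystolic expansion is interpreted as a testability property of coverings in \cite{DM22}, and is applied to the soficity of central extensions in \cite{GT24}.

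\subsection*{Notations}
Probability spaces are standard and null sets are ignored. Let $\cR$ be a p.m.p.\ equivalence relation on $(X,\mu)$. An extension of $\cR$ is the same thing as a p.m.p.\ relation $\tR$ on a space $Z$, together with a measure preserving map $Z \to X$ which sends each $\tR$-class bijectively onto an $\cR$-class. We keep the same names for cochains on $\cR$ and elements of $[\cR]$ when we lift them to $\tR$.

For $C$-valued maps $a$ on $X$ and $\beta$ on $\cR$, we put
\[ \partial a(x',x)=a(x')-a(x), \qquad \partial\beta(x'',x',x)=\beta(x'',x')+\beta(x',x)-\beta(x'',x). \]
The group $Z^2(\cR,C)$ consists of the measurable maps $\sigma$ on triples of equivalent points such that $\sigma(x,y,z)+\sigma(x,z,w)=\sigma(x,y,w)+\sigma(y,z,w)$. After adding a coboundary, we always assume that $\sigma(x,x,y)=\sigma(x,y,y)=0$. The groupoid $\cR_\sigma$ is $C \times \cR$ with the product
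\[ (c,x,y)(c',y,z)=(c+c'+\sigma(x,y,z),x,z). \]
Its full group $[\cR_\sigma]$ consists of the bisections $(a,\phi) : x \mapsto (a(x),\phi x,x)$, where $a : X \to C$ is measurable and $\phi \in [\cR]$. We call $(a,\phi)$ a \emph{lift} of $\phi$, and we write $\widetilde{\phi}=(0,\phi)$. The measure $d(u,v)$ of the set where $u$ and $v$ differ is a complete bi-invariant metric on the full group. A sequence $(u_k)$ is \emph{central} if $d(u_kv,vu_k) \to 0$ for all $v$.

For $I \subset \N=\{1,2,\dots\}$, let $\cR_I$ be the orbit relation of $H_I=\bigoplus_I \Z/2\Z$ acting on $\{0,1\}^I$ with the uniform product measure. We take $\cR_0=\cR_\N$ and $H=H_\N$, and we let $t_k \in H$ be the flip of the $k$th coordinate. The flips form a central sequence in $[\cG \times \cR_0]$ for any $\cG$. Thus the full group of a stable groupoid contains a central sequence which acts without fixed points on the unit space.

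\tableofcontents

\section{A criterion for stability}

This section contains the proof of Theorem \ref{criterion}. The following lemma is the classical splitting argument of \cite{McD70, JS87}, see also \cite[Theorem 3.1]{Ki15}. We include a proof in the form that we need.

\begin{lem} \label{splitting}
Let $\cS$ be a p.m.p.\ equivalence relation, $\sigma \in Z^2(\cS \times \cR_0,C)$ and $\cG=(\cS \times \cR_0)_\sigma$. Suppose that $[\cG]$ contains a central sequence of involutions $(u_m)$, where $u_m$ lifts $t_{k_m}$ and $k_m \to \infty$. Then $\cG$ is stable.
\end{lem}
\begin{proof}
Let $\Lambda < [\cS]$ be a countable group which generates $\cS$. Let $w$ be an involution lifting $t_k$, and let $v$ lift an element of $\Lambda \times H$ which preserves the $k$th coordinate. Define $\Phi_w(v)$ to be $v$ on $\{x_k=0\}$ and $wvw$ on $\{x_k=1\}$. Then $\Phi_w$ is multiplicative, $\Phi_w(v)$ lifts the same element as $v$, and
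\[ d(\Phi_w(v),v) \leq d(wv,vw). \]
Moreover, $\Phi_w(v)$ commutes with $w$. It also commutes with any element which preserves the $k$th coordinate and commutes with both $v$ and $w$.

We construct commuting involutions $w_1,w_2,\dots$ lifting distinct flips. Enumerate $\Lambda \times H=\{g_1,g_2,\dots\}$. Given $w_1,\dots,w_{j-1}$, put $\Psi_{j-1}=\Phi_{w_{j-1}} \circ \dots \circ \Phi_{w_1}$. For large $m$, the involution $\Psi_{j-1}(u_m)$ is defined and commutes with $w_1,\dots,w_{j-1}$. Its distance to $u_m$ tends to $0$, because $(u_m)$ is central. So we can take $w_j=\Psi_{j-1}(u_m)$, with $m$ so large that
\[ d\big(w_j\Psi_{j-1}(\widetilde{g_i}),\Psi_{j-1}(\widetilde{g_i})w_j\big) \leq 2^{-j} \]
for all $i \leq j$ for which $\Psi_{j-1}(\widetilde{g_i})$ is defined.

Let $I$ be the set of coordinates flipped by the $w_j$. These involutions define a homomorphism $h \mapsto w_h$ which lifts $H_I$. For $g \in \Lambda'=\Lambda \times H_{\N \setminus I}$, the sequence $\Psi_j(\widetilde{g})$ converges to a lift $v_g$ of $g$ which commutes with all the $w_h$.

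Write $\cS \times \cR_0=\cS' \times \cR_I$, where $\cS'=\cS \times \cR_{\N \setminus I}$. Choose a measurable map $g : \cS' \to \Lambda'$ with $g(y',y)y=y'$ and $g(y,y)=e$. Lift the arrow $((y',hx),(y,x))$ to the value of $w_hv_{g(y',y)}$ at $(y,x)$. The $2$-cocycle of this section, evaluated at $((y'',x''),(y',x'),(y,x))$, is the value at $(y,x)$ of
\[ v_{g(y'',y)}^{-1}\, v_{g(y'',y')}\, v_{g(y',y)}. \]
As this product commutes with all the $w_h$, the value is an $H_I$-invariant function of $x$, so it does not depend on $x$. Hence $\cG \cong \cS'_{\sigma'} \times \cR_I$ for some $\sigma' \in Z^2(\cS',C)$. Since $\cR_I \cong \cR_I \times \cR_0$, the groupoid $\cG$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $Y$ be the unit space of $\cS$. We first construct an ergodic extension $\tS$ in which every $1$-cocycle $\cS \to C$ becomes a limit of coboundaries.

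Let $(\gamma_i)$ be a sequence which is dense, for convergence in measure, in the space of $1$-cocycles. Let $C$ act on $W=[0,1]^C$ by $(cw)(c')=w(c'-c)$. Define $\tS$ on $Y \times W^\N$ by relating $(y,(w_i)_i)$ to $(y',(\gamma_i(y',y)w_i)_i)$ for $(y',y) \in \cS$. For a finite set $F \subset C$, let $a_F(w)$ be the point where $w|_F$ is minimal. Then $a_F(cw)=c+a_F(w)$ with probability at least $|F \cap (F-c)|/|F \cup (F-c)|$. Taking F\o lner sets, we see that each $\gamma_i$ is a limit in measure of coboundaries of $\tS$. Along a subsequence the convergence holds almost everywhere, hence on almost every ergodic component. Since $\cS$ is ergodic, almost every component is an extension of $\cS$. We replace $\tS$ by a component with both properties.

Put $\cS_m=\cS \times \cR_{\{1,\dots,m\}}$ and $\tS_m=\tS \times \cR_{\{1,\dots,m\}}$. For each $m$ we have:
\begin{itemize}
\item[$(*)$] If $\beta_k : \cS_m \to C$ and $\partial \beta_k \to 0$ in measure, then $\beta_k-\partial a_k \to 0$ in measure on $\tS_m$ for suitable maps $a_k$.
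\end{itemize}
Indeed, after subtracting the coboundary of $(y,x) \mapsto \beta_k((y,x),(y,0))$, the map $\beta_k$ agrees asymptotically with the lift of its restriction to $\cS \times \{(0,0)\}$. By testability, this restriction agrees asymptotically with a cocycle, hence with a coboundary of $\tS$.

Now let $\sigma \in Z^2(\cS \times \cR_0,C)$ and $\cG=(\tS \times \cR_0)_\sigma$. Fix $m$. Write the points of $Y \times \{0,1\}^\N$ as $(y,x)$, where $y$ is a unit of $\cS_m$ and $x=(x_k)_{k>m}$. Let $\sigma_x$ be the restriction of $\sigma$ to the slice at $x$. For $k>m$ and $x_k=0$, define $\beta_{k,x} : \cS_m \to C$ by
\[ \beta_{k,x}(y',y)=\sigma\big((y',t_kx),(y,t_kx),(y,x)\big)-\sigma\big((y',t_kx),(y',x),(y,x)\big). \]
The cocycle identity gives
\[ \partial\beta_{k,x}=\sigma_{t_kx}-\sigma_x. \]
Since $t_k$ tends weakly to the identity, the right hand side tends to $0$ in measure, jointly in all the variables. Convergence in measure is metrizable, so $(*)$ says that a map with a small enough coboundary is as close as we like to a coboundary of $\tS_m$. Choosing $a_k(\cdot,x)$ measurably from a countable dense set of functions, we obtain maps $a_k$ such that $\beta_{k,x}-\partial a_k(\cdot,x)$, extended by $0$ when $x_k=1$, tends to $0$ in measure.

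Let $u_{m,k} \in [\cG]$ be the involution which agrees with $(a_k,t_k)$ on $\{x_k=0\}$. Let $g \in [\cS_m]$. At a point $(y,x)$ with $x_k=0$, the elements $u_{m,k}\widetilde{g}$ and $\widetilde{g}u_{m,k}$ agree exactly when $a_k(gy,x)-a_k(y,x)=\beta_{k,x}(gy,y)$. In that case they also agree at $(y,t_kx)$, because $u_{m,k}$ is an involution. Therefore $d(u_{m,k}\widetilde{g},\widetilde{g}u_{m,k}) \to 0$ as $k \to \infty$.

Let $\Lambda<[\cS]$ be a countable group which generates $\cS$. A diagonal sequence $u_m=u_{m,k_m}$ asymptotically commutes with $\widetilde{g}$ for all $g \in \Lambda \times H$. On the pieces of a suitable countable partition, any given element of $[\cG]$ agrees with elements $(c,g)$, where $c$ is constant and $g \in \Lambda \times H$. The flips $t_{k_m}$ asymptotically preserve each piece. Hence $(u_m)$ is central, and Lemma \ref{splitting} applies.
\end{proof}

\section{Random cochains on buildings} \label{buildings}

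Let $\Delta$ be the Bruhat--Tits building of $\SL_n(\Q_p)$; see \cite{AB08} for the facts recalled here. It is a contractible simplicial complex of dimension $n-1$. Each chamber has one vertex $v_i$ of each type $i \in T=\{0,\dots,n-1\}$, and we write $v_I$ for its face of type $I \subset T$. Each face of codimension $1$ lies in $p+1$ chambers. If $n \geq 3$, the link of a face of codimension $2$ is either a complete bipartite graph or the incidence graph of the projective plane over $\F_p$.

Let $\Gamma<\SL_n(\Q_p)$ be a torsion-free cocompact lattice. Such lattices exist by \cite{BH78} and Selberg's lemma. The group $\Gamma$ preserves types and acts freely on simplices, with a finite number $M$ of orbits of chambers. In particular, it is finitely presented.

Let $C$ be a countable abelian group and let $\Gamma \curvearrowright (Z,\zeta)$ be an ergodic p.m.p.\ action. We denote by $\cC^k(Z)$ the group of measurable maps $z \mapsto b_z$, from $Z$ to the alternating $C$-valued $k$-cochains on $\Delta$, such that $b_{gz}(g\tau)=b_z(\tau)$. The simplicial coboundary is also denoted by $\partial$.

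We use $\bP$ and $\bE$ for probability and expectation on $(Z \times \{\text{chambers}\})/\Gamma$, with its natural probability measure. For $I \neq \emptyset$, let $E_I$ be the conditional expectation which averages over the chambers with the same face of type $I$, keeping $z$ fixed. We put $E_\emptyset=\bE$. For $b \in \cC^k(Z)$, define
\[ |b|=\binom{n}{k+1}^{-1} \sum_{|I|=k+1} \bP(b(v_I) \neq 0). \]
Then $|b-b'|$ is a complete metric on $\cC^k(Z)$, and $\partial$ is continuous.

The \emph{weight} of a simplex is the number of chambers containing it. The weight of a cochain \emph{at a vertex $v$} is the total weight of the simplices of its support which contain $v$. For $k \geq 1$, we say that $b \in \cC^k(Z)$ is \emph{locally minimal} if the following holds for almost every $z$ and every vertex $v$. For every $(k-1)$-cochain $f$ supported on simplices containing $v$, the weight of $b_z+\partial f$ at $v$ is at least that of $b_z$.

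On a finite complex, locally minimal representatives are found by a greedy algorithm \cite{KKL16}. Here we use a maximality argument, with an order relation of the kind used in \cite[Theorem 2.1]{Ma18}.

\begin{lem} \label{minimal}
Let $1 \leq k \leq n-1$ and $L=M\binom{n}{k+1}$. For every $b \in \cC^k(Z)$, there is $u \in \cC^{k-1}(Z)$ such that $b+\partial u$ is locally minimal and
\[ |u| \leq L(|b|-|b+\partial u|). \]
\end{lem}
\begin{proof}
Order $\cC^{k-1}(Z)$ by declaring that $u \leq u'$ when
\[ |u-u'| \leq L(|b+\partial u|-|b+\partial u'|). \]
Every chain is a Cauchy net, and its limit is an upper bound. By Zorn's lemma there is a maximal element $u \geq 0$.

Suppose that $b'=b+\partial u$ is not locally minimal. There are only countably many pairs $(v,f)$ as in the definition. So for one of them, adding $\partial f$ lowers the weight of $b'_z$ at $v$ by at least $1$ for all $z$ in a set $A$ of positive measure. Put $U_z=\sum_{g \in \Gamma} 1_A(gz)\, g^{-1}f$. The vertices $g^{-1}v$ are distinct and have the same type, so no simplex contains two of them. It follows that $U \in \cC^{k-1}(Z)$ satisfies $|U| \leq \zeta(A)$ and $|b'+\partial U| \leq |b'|-\zeta(A)/L$. Then $u+U$ is strictly larger than $u$, a contradiction.
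\end{proof}

The next lemma is an instance of the angle method of \cite{DJ02, Ka11}.

\begin{lem} \label{angles}
For $n \geq 3$, there is $\lambda=\lambda(n,p)$, independent of $\Gamma$ and $Z$ and tending to $0$ as $p \to \infty$, such that
\[ \forall I,J \subset T, \quad \|E_IE_J-E_{I \cap J}\|_{\rL^2 \to \rL^2} \leq \lambda. \]
\end{lem}
\begin{proof}
We may assume that $\lambda_0=p^{-1/2}$ is at most $1/(2n)$. For $A \subset T$, put $P_A=E_{T \setminus A}$, and write $P_i=P_{\{i\}}$ and $Q_i=1-P_i$. Residues are gallery connected and the action on $Z$ is ergodic. So $P_A$ is the projection onto the intersection of the ranges of the $P_i$, $i \in A$.

The second normalized singular value of the link of a face of codimension $2$ is $0$ or $\sqrt{p}/(p+1)$. Hence $\|P_iP_j-P_{\{i,j\}}\| \leq \lambda_0$ for $i \neq j$. This gives $\|[P_i,P_j]\| \leq 2\lambda_0$. It also gives $P_i+P_j \leq 1+\lambda_0$ on the kernel of $P_{\{i,j\}}$, so that $(Q_i+Q_j)^2 \geq (1-\lambda_0)(Q_i+Q_j)$. Equivalently,
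\[ Q_iQ_j+Q_jQ_i \geq -\lambda_0(Q_i+Q_j). \]
Thus $D=\sum_{i \in A}Q_i$ satisfies $D^2 \geq D/2$, and therefore $1-P_A \leq 2D$.

Let $\Pi$ be the product of the $P_i$, $i \in A$, in any order. For $i \in A$, the commutator bound gives $\|Q_i\Pi\| \leq 2n\lambda_0$. Hence
\[ \|\Pi-P_A\|^2=\|(1-P_A)\Pi\|^2 \leq 8n^3\lambda_0^2. \]
Using the commutator bound again to reorder a product of two such operators, we get $\|P_AP_B-P_{A \cup B}\| \leq K\lambda_0$, where $K$ depends only on $n$.
\end{proof}

Finally, we fix notation to pass from the building to the group. Let $V$ be a set of representatives for the orbits of vertices, and let $o \in V$. For a vertex $v$, let $\theta(v) \in \Gamma$ be the element such that $\theta(v)v \in V$. Then $\theta(gv)=\theta(v)g^{-1}$. For $g \in \Gamma$, choose an edge path $\ell_g$ from $o$ to $g^{-1}o$, with $\ell_e$ trivial. For $b \in \cC^1(Z)$, put $\widehat{b}(g,z)=b_z(\ell_g)$. The closed path $\ell_{g'}+g'^{-1}\ell_g-\ell_{gg'}$ bounds a finite integral $2$-chain $D_{g,g'}$, and
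\begin{equation} \label{defect}
\widehat{b}(g,g'z)+\widehat{b}(g',z)-\widehat{b}(gg',z)=\partial b_z(D_{g,g'}).
\end{equation}
When the action is free, we view $\widehat{b}$ as the function $(gz,z) \mapsto \widehat{b}(g,z)$ on the orbit relation.

\section{Proof of Theorem \ref{main}} \label{counterexample}

Throughout this section, $n=3$ and $\delta=10^{-6}$. We take $p \geq 5$ so large that $\lambda \leq \delta$ in Lemma \ref{angles}. The key point is that a sparse independent $2$-cochain has no sparse invariant primitive.

\begin{prop} \label{dense}
Let $\Gamma \curvearrowright Z$ be an ergodic p.m.p.\ action and $b \in \cC^1(Z)$. Suppose that the events $\{\partial b_z(\tau) \neq 0\}$, for the triangles $\tau$ of $\Delta$, are independent and have the same probability $\varepsilon$, where $0<\varepsilon<\frac{1}{9}(p+1)^{-2}$. Then $|b| \geq \delta$.
\end{prop}
\begin{proof}
By Lemma \ref{minimal}, we may assume that $b$ is locally minimal. Suppose that $\alpha=|b|<\delta$. Below, $\{i,j,k\}=\{0,1,2\}$. Put
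\[ b_{ij}=b(v_i,v_j), \qquad f_{ij}=1_{\{b_{ij} \neq 0\}}, \qquad N=f_{01}+f_{02}+f_{12}, \]
and for $c \in C$,
\[ \rho_i^c=E_{\{i\}}\big(1_{\{b_{ij}=c\}}+1_{\{b_{ik}=c\}}\big), \qquad \rho_i=\sum_{c \neq 0}\rho_i^c. \]
Thus $\bE N=3\alpha$ and $\sum_i \bE\rho_i=6\alpha$. Adding the coboundary of a function supported at $v_i$ shifts the values of $b$ on all the edges leaving $v_i$ by an arbitrary common constant. So local minimality gives $\rho_i^c \leq \rho_i^0$. Since $\sum_{c \in C} \rho_i^c=2$, we get $\rho_i^c \leq \min(\rho_i,1)$ for $c \neq 0$.

Let $\eta=1/30$ and $A_i=\{\rho_i>\eta\}$, so that $\sum_i\bP(A_i) \leq 180\alpha$. Let $B$ be the event that at least two of the $A_i$ occur. By Lemma \ref{angles},
\[ \bP(B) \leq \sum_{i<j}\Big(\bP(A_i)\bP(A_j)+\lambda\sqrt{\bP(A_i)\bP(A_j)}\Big) \leq (180\alpha)^2+180\lambda\alpha \leq \frac{\alpha}{30}. \]
We also have
\[ \sum_i\bE[\rho_i1_{A_i}]=\bE\Big[\sum_i1_{A_i}(f_{ij}+f_{ik})\Big] \leq \bE N+3\bP(B). \]
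Apply Lemma \ref{angles} to the types $\{i,j\}$ and $\{i,k\}$, and use the arithmetic-geometric mean inequality. For every $c$, we obtain
\[ \bP(b_{ij}=b_{ik}=c) \leq \tfrac{1}{4}\bE[(\rho_i^c)^2]+\tfrac{\lambda}{2}\bE\rho_i^c. \]
Summing over $c \neq 0$ and over $i$ gives
\begin{equation} \label{two}
\sum_i\bP(b_{ij}=b_{ik} \neq 0) \leq \tfrac{1}{4}\big(6\eta\alpha+3\alpha+3\bP(B)\big)+3\lambda\alpha.
\end{equation}
In the same way, $\bE[1_{A_i^c}f_{ij}f_{ik}] \leq (\frac{\eta}{4}+\frac{\lambda}{2})\bE\rho_i$, where $A_i^c$ is the complement of $A_i$. Hence
\begin{equation} \label{three}
\bP(N=3) \leq \bP(B)+\tfrac{3}{2}\eta\alpha+3\lambda\alpha.
\end{equation}

Suppose that $\partial b$ vanishes on the chamber and that $N \neq 0$. Then either $N=3$, or $N=2$ and $b_{ij}=b_{ik} \neq 0$ for some $i$. So \eqref{two} and \eqref{three} give
\[ \bE[N1_{\{\partial b=0\}}] \leq \tfrac{3}{2}\alpha+\tfrac{15}{2}\eta\alpha+15\lambda\alpha+\tfrac{9}{2}\bP(B) \leq 2\alpha. \]
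Therefore $\bE[N1_{\{\partial b \neq 0\}}] \geq \alpha$.

On the other hand, an edge lies in $p+1$ triangles. By independence, the probability that $\partial b$ is non-zero on at least two of them is at most $\frac{1}{2}(p+1)^2\varepsilon^2$. Conditioning on the edge, we get
\[ \bE[f_{ij}1_{\{\partial b \neq 0\}}] \leq \frac{\bE f_{ij}}{p+1}+\frac{(p+1)^2\varepsilon^2}{2}. \]
Summing over the three edges yields $\alpha \leq \frac{\alpha}{2}+\frac{3}{2}(p+1)^2\varepsilon^2$. Since $\varepsilon \leq \bE N=3\alpha$, we conclude that $\varepsilon \leq 9(p+1)^2\varepsilon^2$. This contradicts the assumption on $\varepsilon$.
\end{proof}

We now translate this to the group.

\begin{lem} \label{far}
There are a finite set $F \subset \Gamma$ and $\varepsilon_0>0$, depending only on $\Gamma$, with the following property. If $b$ is as in Proposition \ref{dense} with $0<\varepsilon \leq \varepsilon_0$, then every measurable map $a : Z \to C$ satisfies
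\[ \zeta\big(\{z \mid \exists g \in F, \ a(gz)-a(z) \neq \widehat{b}(g,z)\}\big) \geq \delta/2. \]
\end{lem}
\begin{proof}
For $v \in V$, choose a path $q_v$ from $o$ to $v$. Define $f \in \cC^0(Z)$ by
\[ f_z(w)=a(\theta(w)z)+b_z\big(\theta(w)^{-1}q_{\theta(w)w}\big). \]
Consider the finitely many oriented edges $(v,w)$ with $v \in V$, and let $F$ be the set of the corresponding elements $g=\theta(w)$. The closed path $q_v+(v,w)-g^{-1}q_{gw}-\ell_g$ bounds a $2$-chain $D_{vw}$, and
\[ (b_z-\partial f_z)(v,w)=\partial b_z(D_{vw})+\widehat{b}(g,z)-a(gz)+a(z). \]
Let $K \geq 1$ bound the number of triangles in these chains, and let $s$ be the measure in the statement. Then $|b-\partial f| \leq K\varepsilon+s$. Proposition \ref{dense} applies to $b-\partial f$, so $s \geq \delta-K\varepsilon$. Any positive $\varepsilon_0<\min(\delta/(2K),\frac{1}{9}(p+1)^{-2})$ works.
\end{proof}

The group $\Gamma$ has property (T) \cite{BHV08}. After enlarging $F$, we can thus find $\kappa>0$ such that, for every unitary representation of $\Gamma$ on a Hilbert space $\mathcal{H}$,
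\begin{equation} \label{kazhdan}
\forall \xi \in \mathcal{H}, \quad \operatorname{dist}(\xi,\mathcal{H}^\Gamma) \leq \kappa\max_{g \in F}\|g\xi-\xi\|.
\end{equation}
Moreover, $\Gamma$ is i.c.c. Indeed, by Borel's density theorem, an element with a finite conjugacy class is central in $\SL_3(\Q_p)$, so it has finite order and is trivial.

Let us construct the example. Let $C$ be a finite abelian group, and fix $c_0 \in C \setminus \{0\}$. Choose numbers $\varepsilon_k>0$ with $\sum_k\varepsilon_k \leq \varepsilon_0$. Orient the triangles of $\Delta$ by their types. Let $(\omega_k)_{k \in \N}$ be random $2$-cochains whose values $\omega_k(\tau)$ are all independent, equal to $c_0$ with probability $\varepsilon_k$ and to $0$ otherwise. Their joint law defines a Bernoulli action of $\Gamma$.

Since $\Delta$ is contractible and $2$-dimensional, the coboundary map $C^1(\Delta,C)^\N \to C^2(\Delta,C)^\N$ is a surjective homomorphism of compact groups. Using Haar measure on its fibers, we lift the law of $(\omega_k)$ to a $\Gamma$-invariant probability measure on $Y=C^1(\Delta,C)^\N$. Almost every ergodic component still projects onto the law of $(\omega_k)$. Let $\nu$ be such a component. Then $\Gamma \curvearrowright (Y,\nu)$ is free and ergodic, and the coordinates $b_k \in \cC^1(Y)$ satisfy $\partial b_k=\omega_k$.

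Let $\cS$ be the orbit relation of this action and put $\cR=\cS \times \cR_0$. The relation $\cR$ is stable and ergodic. It is generated by a free action of $\Gamma \times H$, and also by a free action of $\Gamma \times \Z$. Regarding $x_k \in \{0,1\}$ as an integer, define
\begin{equation} \label{sigma}
\sigma\big((y'',x''),(y',x'),(y,x)\big)=\sum_{k \in \N}\Big((x'_k-x_k)\,\widehat{b}_k(y'',y')+x_k\,\partial\widehat{b}_k(y'',y',y)\Big).
\end{equation}
We have $x'_k=x_k$ for large $k$. By \eqref{defect} and the Borel--Cantelli lemma, almost everywhere we also have $\partial\widehat{b}_k(y'',y',y)=0$ for large $k$. So the sum is finite. Its $k$th term is the coboundary of $((y',x'),(y,x)) \mapsto x_k\widehat{b}_k(y',y)$, which vanishes on the diagonal. Hence $\sigma \in Z^2(\cR,C)$.

The following inequality rules out central sequences without fixed points, so it implies Theorem \ref{main}.

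\begin{thm} \label{main_precise}
Let $\tR$ be any extension of $\cR$, on a space $(Z,\mu)$. For every $u=(a,\phi) \in [\tR_\sigma]$, we have
\[ \mu(\{z \mid \phi z \neq z\}) \leq \frac{2+4\kappa^2}{\delta}\sum_{g \in F}d(u\widetilde{g},\widetilde{g}u). \]
\end{thm}
\begin{proof}
The relation $\tR$ is generated by a free action of $\Gamma \times H$ on $Z$. Write $(y,x)$ for the image of $z \in Z$. For $h \in H$, put
\[ b^{h,x}=\sum_k\big((hx)_k-x_k\big)b_k. \]
This is a finite sum of terms $\pm b_k$, and it is non-empty when $h \neq 0$. In that case the values of $\partial b^{h,x}$ on the triangles are independent, and non-zero with a common probability in $(0,\varepsilon_0]$. From \eqref{sigma}, for $g \in \Gamma$ we have
\begin{equation} \label{commutator}
\sigma(hgz,gz,z)=0, \qquad \sigma(ghz,hz,z)=\widehat{b^{h,x}}(g,y).
\end{equation}

Let $\zeta$ be an ergodic component of $\mu$ for the action of $\Gamma$. For almost every $\zeta$, the coordinate $x$ is constant and $y$ has law $\nu$. So Lemma \ref{far} applies to $b^{h,x}$ on $(Z,\zeta)$ for every $h \neq 0$. Let $G \subset Z$ be the set on which $u\widetilde{g}$ and $\widetilde{g}u$ agree for all $g \in F$, and let $t=1-\zeta(G)$. It suffices to prove that
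\begin{equation} \label{component}
\zeta(\{z \mid \phi z \neq z\}) \leq \delta^{-1}(2+4\kappa^2)\,t.
\end{equation}

Write $\phi z=s(z)h(z)z$, with $s(z) \in \Gamma$ and $h(z) \in H$. For $z \in G$ and $g \in F$, freeness gives $s(gz)=gs(z)g^{-1}$ and $h(gz)=h(z)$. Let $\Gamma$ act diagonally on $\rL^2(Z,\zeta) \otimes \ell^2(\Gamma \times H)$, by conjugation on the second factor. The unit vector $\xi : z \mapsto 1_{\{(s(z),h(z))\}}$ satisfies $\|g\xi-\xi\|^2 \leq 2t$ for $g \in F$. Since $\Gamma$ is i.c.c.\ and $\zeta$ is ergodic, the invariant vectors are the constant functions with values in $\ell^2(\{e\} \times H)$. Hence \eqref{kazhdan} reads
\[ 1-\sum_{h' \in H}\zeta(s=e, \ h=h')^2 \leq 2\kappa^2t. \]
So there is $h_0 \in H$ such that $(s,h)=(e,h_0)$ outside a set of $\zeta$-measure at most $2\kappa^2t$.

If $h_0=0$, then \eqref{component} follows. Suppose that $h_0 \neq 0$. At a point $z \in G$ where $(s,h)=(e,h_0)$, comparing the $C$-coordinates of $u\widetilde{g}$ and $\widetilde{g}u$ with the help of \eqref{commutator} gives
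\[ \forall g \in F, \quad a(gz)-a(z)=\widehat{b^{h_0,x}}(g,y). \]
By Lemma \ref{far}, we must have $t+2\kappa^2t \geq \delta/2$. Then the right hand side of \eqref{component} is at least $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mcduff}]
Take $C=\Z/2\Z$, identified with $\{\pm 1\}$ by $c \mapsto (-1)^c$. The elements $\widetilde{g}$, $g \in F$, are unitaries of $\rL(\tR,\sigma)$. We claim that the $\rL^2$-distance from any vector $\xi$ to $\rL^2(Z)$ is at most a constant times $\max_{g \in F}\|\widetilde{g}\xi\widetilde{g}^*-\xi\|_2$. Then all bounded central sequences lie asymptotically in $\rL^\infty(Z)$. Hence they asymptotically commute with each other, and the factor is not McDuff.

View $\xi$ as a function of $(z,s,h) \in Z \times \Gamma \times H$. Conjugation by $\widetilde{g}$ sends $(z,s,h)$ to $(gz,gsg^{-1},h)$ and multiplies by a sign. On the part $\{s \neq e\}$, the claim follows from \eqref{kazhdan} applied to $|\xi|$, since $\Gamma$ is i.c.c.

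On the part $\{s=e, \ h \neq 0\}$, it is enough to get a uniform estimate for each fixed $h$, each $\Gamma$-ergodic component $\zeta$, and real-valued $\xi$. By \eqref{commutator}, the sign is $\chi_g(z)=(-1)^{\widehat{b^{h,x}}(g,y)}$. Let $\xi \in \rL^2(Z,\zeta)$ be a real unit vector with $\|\xi \circ g-\chi_g\xi\| \leq r$ for all $g \in F$. By \eqref{kazhdan}, we have $\||\xi|-1\| \leq 2\kappa r$. Write $\xi=(-1)^a|\xi|$, with $a : Z \to C$. Then
\[ \forall g \in F, \quad \|(-1)^{a \circ g}-\chi_g(-1)^a\| \leq (1+4\kappa)r. \]
By Lemma \ref{far}, the number $r$ is bounded below by a positive constant which depends only on $\Gamma$. This proves the claim.
\end{proof}

\section{Proof of Theorem \ref{lattices}}

We return to the setting of Section \ref{buildings}, with $C$ an arbitrary countable abelian group. For $n \geq 4$, the tetrahedra of $\Delta$ impose relations on $2$-coboundaries, and this reverses the conclusion of Section \ref{counterexample}.

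For a $k$-cochain $u$ on the link of a simplex, let $|u|$ be the probability that $u$ is non-zero on a uniformly chosen $k$-face of a uniformly chosen chamber of the link. By convention, the coboundaries of degree $0$ are the constant functions. The following lemma is the coboundary expansion of spherical buildings, proved by Gromov's averaging argument \cite{Gr10, LMM16}.

\begin{lem} \label{links}
For $n \geq 4$, there is $K_0$, depending only on $n$, with the following property. Let $\tau$ be a simplex of $\Delta$ with $j \in \{1,2\}$ vertices, and let $u$ be a $(2-j)$-cochain on its link. Then there is a coboundary $u'$ with $|u-u'| \leq K_0|\partial u|$.
\end{lem}
\begin{proof}
The link is the spherical building of $G=\GL_n(\F_p)$ if $j=1$, and of a group $G=\GL_r(\F_p) \times \GL_{n-r}(\F_p)$ if $j=2$. Its $1$-skeleton has diameter at most $4$. Fix a vertex $w_0$ of the link and, for each vertex $w$, a path $q_w$ of length at most $4$ from $w_0$ to $w$. The group $G$ is transitive on the simplices of each type. So if $\tau'$ is a fixed $(3-j)$-simplex and $g \in G$ is uniformly random, the probability that $\partial u(g\tau') \neq 0$ is at most $n^3|\partial u|$.

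If $j=2$, we have $u(gw)-u(gw_0)=\partial u(gq_w)$. Hence the average of $|u-u(gw_0)|$ over $g$ is at most $4n^3|\partial u|$.

Let $j=1$. Every closed path of length at most $9$ bounds an integral $2$-chain with at most $K$ triangles, where $K$ depends only on $n$. Otherwise, an ultraproduct of counterexamples would be a closed path bounding no finite $2$-chain, in the building of $\GL_n$ over an ultraproduct of fields. This is impossible by the Solomon--Tits theorem, since that building has dimension $n-2 \geq 2$. For an edge $(w,w')$, let $D_{ww'}$ be such a chain with boundary $q_w+(w,w')-q_{w'}$. Define $f_g(gw)=u(gq_w)$. Then
\[ (u-\partial f_g)(gw,gw')=\partial u(gD_{ww'}), \]
so the average of $|u-\partial f_g|$ over $g$ is at most $Kn^3|\partial u|$.
\end{proof}

\begin{prop} \label{cosystolic}
Let $n \geq 4$ and let $p$ be large enough in terms of $n$. There are $\delta',L>0$ with the following property. For every ergodic p.m.p.\ action $\Gamma \curvearrowright Z$ and every $b \in \cC^1(Z)$ with $|\partial b|<\delta'$, there is $b' \in \cC^1(Z)$ such that
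\[ \partial b'=0, \qquad |b-b'| \leq L|\partial b|. \]
\end{prop}
\begin{proof}
Apply Lemma \ref{minimal} to $\partial b$. We get $b'$ such that $\omega=\partial b'$ is locally minimal, $|\omega| \leq |\partial b|$ and $|b-b'| \leq L|\partial b|$. It remains to show that $\omega=0$ if $|\omega|$ is small enough.

Below, $I$ ranges over the $3$-element subsets of $T$, and $N=\binom{n}{3}$. Put
\[ f_I=1_{\{\omega(v_I) \neq 0\}}, \qquad \rho_J=\sum_{I \supset J}E_Jf_I \quad (|J| \leq 3). \]
We claim that there is $K \geq 1$, depending only on $n$, such that
\begin{equation} \label{local}
\rho_J \leq K\sum_{I \not\supset J}E_Jf_I \qquad (1 \leq |J| \leq 3).
\end{equation}
If $|J|=3$, the equation $\partial\omega=0$ on a tetrahedron containing $v_J$ gives $f_J \leq \sum_{I \neq J}f_I$, and we apply $E_J$.

Suppose that $j=|J| \in \{1,2\}$. Fix $z$ and a simplex $\tau$ of type $J$. Let $u(\tau')=\omega_z(\tau * \tau')$, which is a $(2-j)$-cochain on the link of $\tau$. At $(z,\tau)$, we have $\rho_J=\binom{n-j}{3-j}|u|$. Adding to $\omega_z$ the coboundary of a $1$-cochain supported on the edges containing $\tau$ only affects the triangles containing $\tau$, and it changes $u$ by an arbitrary coboundary. By local minimality, $|u|$ is therefore minimal in the class of $u$ modulo coboundaries. So Lemma \ref{links} gives $|u| \leq K_0|\partial u|$. Since $\partial\omega=0$, the value $\partial u(\tau')$ is a signed sum of the values of $\omega_z$ on the triangles of $\tau * \tau'$ which do not contain $\tau$. Hence $|\partial u| \leq \sum_{I \not\supset J}E_Jf_I$, and \eqref{local} is proved.

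Let $m_j=\max_{|J| \leq j}\|\rho_J\|_2$. Since $\rho_I=f_I$ and $\rho_\emptyset=N|\omega|$, we have $|\omega| \leq m_3^2$ and $m_0=N|\omega|$. If $I \not\supset J$, Lemma \ref{angles} gives
\[ \|E_Jf_I\|_2=\|E_JE_If_I\|_2 \leq \|E_{I \cap J}f_I\|_2+\lambda\|f_I\|_2 \leq m_{|J|-1}+\lambda m_3. \]
Put $K_1=KN$. By \eqref{local}, we get $m_j \leq K_1(m_{j-1}+\lambda m_3)$ for $j=1,2,3$, and hence
\[ m_3 \leq K_1^3(m_0+3\lambda m_3). \]
For large $p$ we have $6\lambda K_1^3 \leq 1$, so that $m_3 \leq 2K_1^3N|\omega|$. Therefore $|\omega| \leq (2K_1^3N)^2|\omega|^2$, and we can take $\delta'=(2K_1^3N)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattices}]
If $n=3$, then $(\rm i)$ fails by Theorem \ref{main_precise}. Suppose that $n \neq 3$, and let $\cS$ be the orbit relation of a free ergodic p.m.p.\ action $\Gamma \curvearrowright Y$. By Theorem \ref{criterion}, it suffices to show that $\cS$ is $C$-testable.

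If $n=2$, then $\Gamma$ acts freely on a tree, so it is a free group and $\cS$ is treeable.

Let $n \geq 4$, and let $\beta_k : \cS \to C$ satisfy $\partial\beta_k \to 0$ in measure. Define $b_k \in \cC^1(Y)$ by
\[ (b_k)_y(v,w)=\beta_k(\theta(w)y,\theta(v)y) \]
for each edge $(v,w)$ oriented by increasing type. Then $|\partial b_k| \to 0$. For a fixed $g \in \Gamma$, summing along the path $\ell_g$ and using $\partial\beta_k \to 0$ finitely many times, we see that $\widehat{b}_k(g,y)-\beta_k(gy,y) \to 0$ in measure. Proposition \ref{cosystolic} provides $b'_k \in \cC^1(Y)$ with $\partial b'_k=0$ and $|b_k-b'_k| \to 0$. By \eqref{defect}, the maps $\gamma_k=\widehat{b'_k}$ are $1$-cocycles on $\cS$, and $\beta_k-\gamma_k \to 0$ in measure.
\end{proof}

\begin{thebibliography}{LMM16}

\bibitem[AB08]{AB08} {\sc P. Abramenko, K.S. Brown}, {\it Buildings. Theory and applications.} Graduate Texts in Mathematics {\bf 248}, Springer, 2008.

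\bibitem[BHV08]{BHV08} {\sc B. Bekka, P. de la Harpe, A. Valette}, {\it Kazhdan's property {\rm (T)}.} New Mathematical Monographs {\bf 11}, Cambridge University Press, 2008.

\bibitem[BH78]{BH78} {\sc A. Borel, G. Harder}, {\it Existence of discrete cocompact subgroups of reductive groups over local fields.} J. Reine Angew. Math. {\bf 298} (1978), 53--64.

\bibitem[DD23]{DD23} {\sc Y. Dikstein, I. Dinur}, {\it Coboundary and cosystolic expansion without dependence on dimension or degree.} {\tt arXiv:2304.01608}

\bibitem[DM22]{DM22} {\sc I. Dinur, R. Meshulam}, {\it Near coverings and cosystolic expansion.} Arch. Math. {\bf 118} (2022), 549--561.

\bibitem[DJ02]{DJ02} {\sc J. Dymara, T. Januszkiewicz}, {\it Cohomology of buildings and their automorphism groups.} Invent. Math. {\bf 150} (2002), 579--627.

\bibitem[EK24]{EK24} {\sc S. Evra, T. Kaufman}, {\it Bounded degree cosystolic expanders of every dimension.} J. Amer. Math. Soc. {\bf 37} (2024), 39--68.

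\bibitem[FM77]{FM77} {\sc J. Feldman, C.C. Moore}, {\it Ergodic equivalence relations, cohomology, and von Neumann algebras. {\rm II}.} Trans. Amer. Math. Soc. {\bf 234} (1977), 325--359.

\bibitem[GT24]{GT24} {\sc L. Gohla, A. Thom}, {\it High-dimensional expansion and soficity of groups.} {\tt arXiv:2403.09582}

\bibitem[Gr10]{Gr10} {\sc M. Gromov}, {\it Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry.} Geom. Funct. Anal. {\bf 20} (2010), 416--526.

\bibitem[JS87]{JS87} {\sc V.F.R. Jones, K. Schmidt}, {\it Asymptotically invariant sequences and approximate finiteness.} Amer. J. Math. {\bf 109} (1987), 91--114.

\bibitem[Ka11]{Ka11} {\sc M. Kassabov}, {\it Subspace arrangements and property {\rm T}.} Groups Geom. Dyn. {\bf 5} (2011), 445--477.

\bibitem[KKL16]{KKL16} {\sc T. Kaufman, D. Kazhdan, A. Lubotzky}, {\it Isoperimetric inequalities for Ramanujan complexes and topological expanders.} Geom. Funct. Anal. {\bf 26} (2016), 250--287.

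\bibitem[KM21]{KM21} {\sc T. Kaufman, D. Mass}, {\it Unique-neighbor-like expansion and group-independent cosystolic expansion.} Proceedings of ISAAC 2021.

\bibitem[Ki15]{Ki15} {\sc Y. Kida}, {\it Stable actions of central extensions and relative property {\rm (T)}.} Israel J. Math. {\bf 207} (2015), 925--959.

\bibitem[Ki17]{Ki17} {\sc Y. Kida}, {\it Stable actions and central extensions.} Math. Ann. {\bf 369} (2017), 705--722. {\tt arXiv:1604.04756}

\bibitem[KTD20]{KTD20} {\sc Y. Kida, R. Tucker-Drob}, {\it Inner amenable groupoids and central sequences.} Forum Math. Sigma {\bf 8} (2020), e29.

\bibitem[LMM16]{LMM16} {\sc A. Lubotzky, R. Meshulam, S. Mozes}, {\it Expansion of building-like complexes.} Groups Geom. Dyn. {\bf 10} (2016), 155--175.

\bibitem[Ma18]{Ma18} {\sc A. Marrakchi}, {\it Stability of products of equivalence relations.} Compos. Math. {\bf 154} (2018), 2005--2019.

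\bibitem[McD70]{McD70} {\sc D. McDuff}, {\it Central sequences and the hyperfinite factor.} Proc. London Math. Soc. {\bf 21} (1970), 443--461.

\end{thebibliography}

\end{document}
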